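\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\im}{\operatorname{im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Riesz transforms on forms on nilpotent groups]
{Riesz transforms and the $L^p$ Hodge decomposition on nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Riesz transforms on differential forms and the Hodge projections are known to be bounded on $L^p$, $1<p<\infty$, on the Heisenberg groups. We prove that this does not extend to nilpotent Lie groups. On certain groups of step two, some of them of Heisenberg type, these operators are unbounded for every $p\ne2$ and every left-invariant metric. The obstruction is the curvature of an algebraic cone attached to the Lie algebra. We also prove boundedness when the cohomology involved has pure weight, and a weighted mixed norm estimate on all reduced groups of step two. The main tools are separation of variables, vector-valued inequalities for the resulting modes, and Rumin's complex.
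\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a simply connected nilpotent Lie group with a left-invariant Riemannian metric, and let $\Delta=dd^*+d^*d$ be its Hodge Laplacian. This operator is injective on $L^2$, so each square integrable $k$-form is the orthogonal sum of a closed form and a coclosed one. The first summand is given by the Hodge projection
\[
P_k=dd^*\Delta^{-1}=R_kR_k^*,\qquad R_k=d\Delta^{-1/2},
\]
where the Riesz transform $R_k$ takes $(k-1)$-forms to $k$-forms. We say that the $L^p$ Hodge decomposition holds in degree $k$ if $P_k$ extends boundedly to $L^p$. Our aim is to decide whether these operators are bounded on $L^p$ for all such groups.

The study of Riesz transforms and of the $L^p$ Hodge decomposition on noncompact manifolds was proposed by R. Strichartz \cite{Str}. There are positive answers under nonnegativity assumptions on the curvature, see \cite{Bakry,Li}, but these exclude nonabelian nilpotent groups. The case $k=1$ concerns functions and is well understood. On nilpotent groups $R_1$ is bounded for $1<p<\infty$ by the work of N. Lohou\'e and N. Varopoulos \cite{LV}, see also \cite{Alex}. Very recently R. Chen, R. Jiang, B. Li and H.-Q. Li \cite{CJLL} proved that $R_1$ is bounded for $1<p\le2$ on every complete noncompact manifold. For $k\ge2$, the closest work to ours is due to D. M\"uller, M. Peloso and F. Ricci \cite{MPR1,MPR2}. They proved that $R_k$ and $P_k$ are bounded for $1<p<\infty$ on the Heisenberg groups with their standard metric. Forms on general Carnot groups were studied from other points of view by M. Rumin \cite{Rumin} and by P. Pansu and Rumin \cite{PR}. As far as we know, the $L^p$ question has remained open on these groups, even on those of Heisenberg type.

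We will show that the answer is negative. There is a group of step two and dimension seven on which the Riesz transform on $1$-forms is bounded only for $p=2$. The same occurs in higher degree on infinitely many groups of Heisenberg type. Both facts follow from a general necessary condition. We also give a sufficient condition, which covers the Heisenberg groups in all degrees, and the free nilpotent groups for $k=2$, with arbitrary left-invariant metrics. The two conditions are not complementary, and we do not obtain a complete classification.

In Section \ref{sec:mixed} we follow the scheme used by \'O. Ciaurri and L. Roncal \cite{CR} for the harmonic oscillator. They separate variables, prove weighted estimates that are uniform in the mode, and obtain an $\ell^2$-valued inequality by extrapolation. Applied to the Hodge projection of a reduced group of step two, this scheme gives a mixed norm estimate. For the negative results, we show that an $L^p$ bound forces an $\ell^2$-valued inequality for a family of one-dimensional modes. These modes act along the normals to a cone determined by the Lie algebra. If the cone is curved, the inequality contradicts Besicovitch's construction, as in C. Fefferman's theorem on the disc multiplier \cite{Fef}. That multiplier also recovers its boundedness in mixed norms, in a range of exponents \cite{Cor,Moc}.

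\section{The Hodge projection on a Carnot group}
\label{sec:results}
We call $G$ graded if its Lie algebra is $\g=\g_1\oplus\dots\oplus\g_s$ with $[\g_i,\g_j]\subset\g_{i+j}$, and Carnot if moreover $\g_1$ generates $\g$. We write $\delta_\e$ for the dilations, $Q=\sum j\dim\g_j$, and $|\cdot|$ for a symmetric subadditive homogeneous norm. No relation between the metric and the grading is assumed. Throughout, $1\le k<\dim G$.

A $k$-form is a function with values in $\Lambda^k=\Lambda^k\g^*\otimes\mathbb C$. If $\{X_a\}$ and $\{\theta^a\}$ are dual bases adapted to the grading, then
\[
d=d_0+\partial,\qquad \partial=\sum_a\theta^a\wedge X_a,
\]
where $d_0$ is the differential of the Lie algebra. Give $\g_j^*$ weight $j$, let weights add under products, and let $\delta_\e$ act as $\e^\ell$ on elements of weight $\ell$. Since $d_0$ preserves weights, its cohomology $H^k$ is graded. We say that $H^k$ is \emph{pure} if it consists of a single weight $\ell_k$.

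For $X\in\g$, Cartan's formula reads
\begin{equation}\label{eq:cartan}
d\iota_X+\iota_Xd=X+\mathcal N_X,\qquad \mathcal N_X=d_0\iota_X+\iota_Xd_0 .
\end{equation}
The matrix $\mathcal N_X$ is nilpotent, and it vanishes when $X$ is central. Thus, if $\omega\in L^2$ is harmonic and $X$ is central, $X\omega$ is exact and harmonic. Hence $X\omega=0$, and $\omega=0$.

Suppose now that $G$ is Carnot, and let $x\mapsto\bar x$ be the projection onto $G/[G,G]=\R^m$. For $\xi\in\g_1^*=\R^m$ and $\alpha\in\Lambda^k$,
\[
d(e^{i\xi\cdot\bar x}\alpha)=e^{i\xi\cdot\bar x}d_\xi\alpha,\qquad d_\xi=d_0+i\xi\wedge{}.
\]
By \eqref{eq:cartan}, the complex $d_\xi$ is exact for $\xi\ne0$. For such $\xi$ the matrix $\Delta_\xi=d_\xi d_\xi^*+d_\xi^*d_\xi$ is therefore invertible, and $V(\xi)=d_\xi\Lambda^{k-1}$ has constant dimension $N$. We denote by $P(\xi)=d_\xi d_\xi^*\Delta_\xi^{-1}$ the orthogonal projection onto $V(\xi)$. Note that
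\begin{equation}\label{eq:scaling}
V(\e\xi)=\delta_\e V(\xi).
\end{equation}

Let $r_\ell(\xi)$ be the dimension of $V(\xi)$ modulo the elements of weight greater than $\ell$. It is the rank of a matrix depending polynomially on $\xi$, so it is maximal off a proper algebraic set. We define the cone
\[
\Sigma_k=\{\xi\ne0:\ r_\ell(\xi)<\max r_\ell\ \text{ for some }\ell\}.
\]
It does not depend on the metric, and it is a relative of the resonance varieties of \cite{PS}. By a \emph{curved hypersurface} we mean a connected real analytic hypersurface of $\R^m$ that lies in no affine hyperplane. Our main results are the following two.

\begin{thm}\label{th:main}
Let $G$ be a Carnot group such that $\Sigma_k$ contains a curved hypersurface. Then, for every left-invariant metric and every $1<p<\infty$ with $p\ne2$, neither $P_k$ nor $R_k$ is bounded on $L^p$.
\end{thm}

\begin{thm}\label{th:examples}
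The hypothesis of Theorem \ref{th:main} holds in these cases.

\emph{(a)} $k=2$, $\g_1^*$ has a basis $x_1,x_2,y_1,y_2$, and $\g_2^*$ has a basis $z_1,z_2,z_3$ with
\[
d_0z_1=x_1\wedge y_1,\qquad d_0z_2=x_2\wedge y_2,\qquad d_0z_3=x_1\wedge y_2+x_2\wedge y_1 .
\]

\emph{(b)} $k=4a$, $a\ge1$, and $G$ is the group of Heisenberg type with $\g_1=\mathbb H^a\oplus\mathbb H^a$, $\dim\g_2=3$ and $d_0z_n=\langle J_n\cdot,\cdot\rangle$. Here $J_1,J_2,J_3$ are the left multiplications by the quaternions $\mathbf i,\mathbf j,\mathbf k$ on the first summand and by their negatives on the second.
\end{thm}

In the positive direction we have the next theorem.

\begin{thm}\label{th:pure}
Let $G$ be a graded group with any left-invariant metric, and let $1<p<\infty$. If $H^k$ is pure, then $P_k$ is bounded on $L^p$. If $H^{k-1}$ and $H^k$ are pure, then $R_k$ is bounded on $L^p$.
\end{thm}

All the $H^k$ are pure for the Heisenberg groups. On a Carnot group $H^1$ is pure, and the weights of $H^2$ are the degrees of a minimal set of defining relations of $\g$. So $H^2$ is pure for free nilpotent groups and for quadratically presented ones.

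Finally, let $G$ be Carnot of step two and let $\Gamma$ be a lattice in $[G,G]$. The reduced group $G/\Gamma$ is a torus bundle over $\R^m$. For a form $\omega$ on it, let $\|\omega\|_{(t)}$ be the $L^2$ norm on the slice $\{\bar x_1=t\}$, and set
\[
\|\omega\|_{L^{p,2}(w)}=\Big(\int_\R\|\omega\|_{(t)}^p\,w(t)\,dt\Big)^{1/p}.
\]

\begin{thm}\label{th:mixed}
For every $k$, every $1<p<\infty$ and every Muckenhoupt weight $w\in A_p(\R)$, the projection $P_k$ of $G/\Gamma$ is bounded on $L^{p,2}(w)$.
\end{thm}

We write convolution operators as $T\psi(x)=\int K(y)\psi(xy^{-1})\,dy$, with a matrix kernel $K$. If $K$ is integrable, the symbol of $T$ is $\int K(y)e^{-i\xi\cdot\bar y}\,dy$. Two standard facts will be used.

\smallskip
(A) If $F$ is a Schwartz function on $[0,\infty)$, then $F(\Delta)$ has a Schwartz kernel, with symbol $F(\Delta_\xi)$. The same kernel represents $F(\Delta)$ on $G/\Gamma$. This follows from the finite propagation speed of $\cos(t\sqrt\Delta)$ and the polynomial growth of $G$, as in \cite{CGT}.

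(B) The $L^2$-bounded operators
\[
P_k(I-e^{-\Delta})=\int_0^1dd^*e^{-s\Delta}\,ds\qquad\text{and}\qquad\int_0^1de^{-s\Delta}s^{-1/2}\,ds
\]
are local singular integrals. By the small time Gaussian bounds, each kernel is a compactly supported Calder\'on--Zygmund kernel for the Riemannian distance plus a Schwartz function. Both operators are thus bounded on $L^p$, $1<p<\infty$.

\smallskip
The main step towards Theorem \ref{th:main} is taken in Section \ref{sec:vector}. Theorems \ref{th:pure} and \ref{th:mixed} are proved in Sections \ref{sec:pure} and \ref{sec:mixed}, and Theorems \ref{th:main} and \ref{th:examples} in Section \ref{sec:proof}.

\section{Vector-valued inequalities for the modes of the Hodge projection}
\label{sec:vector}
Let $M_p$ be the algebra of Fourier multipliers of $L^p(\R^m)$. Recall that $M_p=M_{p'}$, and that this algebra is closed under complex conjugation.

\begin{thm}\label{th:multiplier}
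If $\Sigma_k$ contains a curved hypersurface and $1<p<\infty$, $p\neq2$, then some entry of $P(\xi)$ is not in $M_p$.
\end{thm}

Consider bounded rational functions $\mu_v$ of one real variable, indexed by the vectors $v$ of an open arc of the unit circle containing $v_0=(1,0)$. We call them a \emph{family of modes} if $|\mu_v|\le1$, $\mu_v(\sigma)$ is continuous in $v$ for each $\sigma\ne0$, and $\mu_{v_0}$ is not constant. Let $T_v$ be the operator on $\R^2$ with multiplier $\mu_v(v\cdot\eta)$. The inequality at issue is
\begin{equation}\label{eq:vv}
\Big\|\Big(\sum_i|T_{v_i}f_i|^2\Big)^{1/2}\Big\|_{L^p(\R^2)}\le C\Big\|\Big(\sum_i|f_i|^2\Big)^{1/2}\Big\|_{L^p(\R^2)},
\end{equation}
for all finite sequences $v_i$ and $f_i$. Since we may assume that $p<2$, Theorem \ref{th:multiplier} follows from two propositions.

\begin{prop}\label{prop:modes}
If $\Sigma_k$ contains a curved hypersurface and all the entries of $P(\xi)$ are in $M_p$, then some family of modes satisfies \eqref{eq:vv}.
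\end{prop}

\begin{prop}\label{prop:kakeya}
No family of modes satisfies \eqref{eq:vv} with $1<p<2$.
\end{prop}

Notation. From now on $C$ and $c$ stand for positive constants whose values may vary. They may depend on the group, the metric and $p$.

\subsection{Proof of Proposition \ref{prop:modes}}
Let $S\subset\Sigma_k$ be a curved hypersurface. We work in the $N$th exterior power of the vector space $\Lambda^k$. Choose $\alpha_1,\dots,\alpha_N\in\Lambda^{k-1}$ so that
\[
\Omega(\xi)=d_\xi\alpha_1\wedge\dots\wedge d_\xi\alpha_N\in\textstyle\bigwedge^N(\Lambda^k)
\]
does not vanish near some point of $S$, and restrict $\xi$ to that neighbourhood. Write $\Omega=\sum_j\Omega_j$, where $\Omega_j$ has total weight $j$.

A basis of $V(\xi)$ in echelon form shows that the least $j$ with $\Omega_j(\xi)\ne0$ is
\[
\sum_\ell\ell\,\big(r_\ell(\xi)-r_{\ell-1}(\xi)\big)=\text{const}-\sum_\ell r_\ell(\xi),
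\]
where the sums run up to the largest weight in $\Lambda^k$. Let $j_0$ be the value of this number off $\Sigma_k$. Then $\Omega_j\equiv0$ for $j<j_0$, while $\Omega_{j_0}$ vanishes on $S$ but not identically.

Let $s$ be a local analytic defining function of $S$, with $\nabla s\ne0$. Each $\Omega_j\not\equiv0$ can be written as $s^{\nu_j}U_j$, with $U_j$ analytic and not identically zero on $S$. We shrink $S$ so that no $U_j$ vanishes on it. By analyticity $S$ is still curved. We have $\nu_{j_0}\ge1$, and some $\nu_j$ is zero because $\Omega\ne0$. Hence
\[
\gamma=\min\Big\{\frac{j-j_0}{\nu_{j_0}-\nu_j}:\ \nu_j<\nu_{j_0}\Big\}
\]
is a well defined positive number. For all $j$ we have $j+\gamma\nu_j\ge j_0+\gamma\nu_{j_0}$. The set $J$ of indices giving equality contains $j_0$ and at least one more index, and the $\nu_j$ with $j\in J$ are distinct.

Since $S$ is curved, it contains a curve along which the unit normal has nonzero derivative at some point. Choose orthonormal coordinates $\eta=(\eta',\eta'')\in\R^2\times\R^{m-2}$ whose first two axes are this normal and this derivative. A piece of the curve can then be parametrized continuously as $v\mapsto\zeta_v$, for $v$ in an arc around $v_0$, so that the projection of $\nabla s(\zeta_v)$ on $\R^2$ is $c_vv$ with $c_v>0$. Put
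\[
\xi_\e(v,\eta)=\zeta_v+\e^\gamma(\eta',\e\eta'').
\]
Then $s(\xi_\e(v,\eta))=\e^\gamma(c_v\,v\cdot\eta'+o(1))$ as $\e\to0$, and so
\begin{equation}\label{eq:blowup}
\e^{-j_0-\gamma\nu_{j_0}}\sum_j\e^j\Omega_j(\xi_\e(v,\eta))\longrightarrow W_v(v\cdot\eta'),\qquad
W_v(\sigma)=\sum_{j\in J}(c_v\sigma)^{\nu_j}U_j(\zeta_v).
\end{equation}
The vectors $U_j(\zeta_v)$ have different weights, so they are linearly independent. Thus $W_v(\sigma)\ne0$ for $\sigma\ne0$, and the line spanned by $W_v(\sigma)$ has different limits as $\sigma\to0$ and as $\sigma\to\infty$.

Fix an orthonormal basis of $\bigwedge^N(\Lambda^k)$. Let $\mu_v(\sigma)$ be one matrix entry of the orthogonal projection onto that line, chosen to be nonconstant for $v=v_0$. This is a family of modes. Let $\mu(\xi)$ be the same entry of $\bigwedge^NP(\xi)$, the orthogonal projection onto the line $\bigwedge^NV(\xi)$. It is a polynomial in the entries of $P(\xi)$, so $\mu\in M_p$. By \eqref{eq:scaling}, the left side of \eqref{eq:blowup} spans $\bigwedge^NV(\e\xi_\e(v,\eta))$. Therefore
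\begin{equation}\label{eq:limit}
\mu(\e\xi_\e(v,\eta))\longrightarrow\mu_v(v\cdot\eta')\qquad\text{whenever }v\cdot\eta'\ne0 .
\end{equation}

We finish as in Y. Meyer's lemma, see \cite{Fef}. For fixed $\e$, the functions $\eta\mapsto\mu(\e\xi_\e(v_i,\eta))$ are translates of a single multiplier, which is the composition of $\mu$ with an invertible linear map. Translating a multiplier conjugates the operator by a modulation. Hence, by the Marcinkiewicz--Zygmund theorem, these multipliers satisfy an $\ell^2$-valued inequality on $L^p(\R^m)$ with a constant independent of $\e$ and of the $v_i$. By \eqref{eq:limit}, Plancherel's theorem and Fatou's lemma, so do the multipliers $\mu_{v_i}(v_i\cdot\eta')$. Testing on functions $f_i(x')\chi(x'')$ gives \eqref{eq:vv}. \qed

\subsection{Proof of Proposition \ref{prop:kakeya}}
The kernel of $\mu_{v_0}(D)$ is a multiple of the Dirac mass plus a function $\kappa\not\equiv0$. On each half-line $\kappa$ is an exponential polynomial tending to zero. After a reflection we may assume that $\kappa\not\equiv0$ on $(0,\infty)$.

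For $L>0$ the function $\mu_{v_0}(D)\mathbf 1_{[0,L]}$ is analytic on $(L,\infty)$. It does not vanish identically there, since otherwise $\kappa$ would be $L$-periodic on $(0,\infty)$. The integral below is continuous in $(v,L)$ by Plancherel's theorem. Hence, on a smaller arc around $v_0$,
\begin{equation}\label{eq:lower}
\int_{2L}^{3L}|\mu_v(D)\mathbf 1_{[0,L]}|\ge c,\qquad \tfrac12\le L\le1 .
\end{equation}

Let $\e>0$. By \cite[Chapter X, Theorem 1]{Stein} there are finitely many congruent rectangles, of length $1$ and total area $1$, whose union has area less than $\e$ and whose translates by twice their oriented long sides are disjoint. After a rotation, at least a third of these sides make an angle at most $\pi/3$ with $v_0$. Keep those rectangles and apply $(x_1,x_2)\mapsto(x_1,\tau x_2)$ with $\tau$ small. We obtain parallelograms $\mathcal P_i$ with sides $L_iv_i$, where $v_i$ is in our arc and $1/2\le L_i\le1$. The sets $\mathcal P_i'=\mathcal P_i+2L_iv_i$ are disjoint, and $|\bigcup\mathcal P_i|\le3\e\sum|\mathcal P_i|$.

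Take $f_i=\mathbf 1_{\mathcal P_i}$. The operator $T_{v_i}$ acts as $\mu_{v_i}(D)$ on each line parallel to $v_i$. So \eqref{eq:lower} and H\"older's inequality give $\int_{\mathcal P_i'}|T_{v_i}f_i|^p\ge c|\mathcal P_i|$. Then \eqref{eq:vv} would imply
\[
c\sum_i|\mathcal P_i|\le C\int\Big(\sum_i\mathbf 1_{\mathcal P_i}\Big)^{p/2}
\le C\Big|\bigcup_i\mathcal P_i\Big|^{1-p/2}\Big(\sum_i|\mathcal P_i|\Big)^{p/2}
\le C\e^{1-p/2}\sum_i|\mathcal P_i|,
\]
which is false for small $\e$. \qed

\section{Kernel estimates in the case of pure weight}
\label{sec:pure}
In this section $G$ is graded. We call a kernel \emph{admissible} if it is the sum of an integrable function and a smooth function that is homogeneous of degree $-Q$ outside a compact set. By the Calder\'on--Zygmund theory on homogeneous groups \cite[Chapter 6]{FS}, an $L^2$-bounded operator with an admissible kernel is bounded on $L^p$, $1<p<\infty$. We write $E=e^{-\Delta}$.

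\begin{prop}\label{prop:kernel}
If $H^k$ is pure, then the kernel of $P_kE$ is admissible.
\end{prop}

We recall the construction of Rumin's complex \cite{Rumin}, in the form given by the homological perturbation lemma. Choose graded decompositions $\ker d_0=\im d_0\oplus\cH$ and $\Lambda=\ker d_0\oplus\mathcal C$. Let $\phi:\cH\to\Lambda$ and $\pi:\Lambda\to\cH$ be the inclusion and the projection. Let $h$ be the inverse of $d_0:\mathcal C\to\im d_0$, extended by zero on $\cH\oplus\mathcal C$. Since $\partial$ raises weights,
\[
\hat h=(I+h\partial)^{-1}h,\qquad\hat\phi=(I+h\partial)^{-1}\phi,\qquad\hat\pi=\pi(I+\partial h)^{-1},\qquad d_c=\pi\partial\hat\phi
\]
are left-invariant differential operators, with constant terms $h$, $\phi$, $\pi$ and $0$. They satisfy
\begin{equation}\label{eq:rumin}
d\hat\phi=\hat\phi d_c,\qquad\hat\pi d=d_c\hat\pi,\qquad\hat\pi\hat\phi=I,\qquad I=\hat\phi\hat\pi+d\hat h+\hat hd .
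\end{equation}
The component of $d_c$ from weight $\ell$ to weight $\ell'$ is homogeneous of order $\ell'-\ell$, and it is zero unless $\ell'>\ell$.

For $\alpha\in\cH^k$, let $\phi_0\alpha$ be the representative of its class that is orthogonal to $\im d_0$. We give $\cH^k$ the inner product that makes $\phi_0$ isometric, and put $\pi_0=\phi_0^*$. Then $\beta=\phi_0-\phi$ has values in $\im d_0$, and $\pi_0=\pi$ on $\ker d_0$.

We need two lemmas. The first follows the treatment of Rumin's complex in \cite{Rumin,PR}.

\begin{lem}\label{lem:Pc}
Let $H^k$ be pure, and let $P_c$ be the orthogonal projection of $L^2(G;\cH^k)$ onto the closure of $d_cC_c^\infty(G;\cH^{k-1})$. Then the range of $P_c$ is $\ker d_c$. Away from the identity, its kernel $K$ is smooth and homogeneous of degree $-Q$.
\end{lem}

\begin{proof}
Let $D_\ell$ be the component of $d_c$ from weight $\ell$ in $\cH^{k-1}$ to $\cH^k$. Let $D_\ell'$ be the component from $\cH^k$ to weight $\ell$ in $\cH^{k+1}$. By purity these operators are homogeneous, and $D'_{\ell'}D_\ell=0$. For a common multiple $n$ of their orders, set
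\[
\Box_1=\sum_{\ell<\ell_k}(D_\ell D_\ell^*)^{n/(\ell_k-\ell)},\qquad
\Box=\Box_1+\sum_{\ell>\ell_k}(D_\ell'^*D'_\ell)^{n/(\ell-\ell_k)} .
\]

Let $\rho$ be a nontrivial irreducible unitary representation, and let $j$ be the largest index with $\rho(\g_j)\ne0$. By Schur's lemma, $\rho(X)=i$ for some $X\in\g_j$. By \eqref{eq:cartan} the complex $\rho(d)$ is exact on smooth vectors, and by \eqref{eq:rumin} so is $\rho(d_c)$. A smooth vector annihilated by $\rho(\Box)$ is annihilated by all the $\rho(D_\ell')$ and $\rho(D_\ell^*)$. It is then exact and orthogonal to the exact vectors, so it is zero. A homogeneous system with this Rockland property is hypoelliptic; see \cite{HN}, and \cite{CGGP,DH} for systems.

The projection $P_c$ commutes with left translations and with dilations, so $K$ is homogeneous of degree $-Q$. Also $\Box P_c=\Box_1$. Hence $\Box K=0$ away from the identity, and $K$ is smooth there.

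The range of $P_c$ lies in $\ker d_c$. Conversely, let $\omega\in L^2$ be closed and orthogonal to the range, so that $\Box\omega=0$. Hypoellipticity and scaling give $|\omega(x)|\le CR^{-Q/2}\|\omega\|_2$ for all $R>0$. Thus $\omega=0$.
\end{proof}

The second lemma is of Wiener type. Its argument goes back to A. Hulanicki \cite{Hul} and B. Barnes \cite{Barnes}. We write $\|f\|_*=\int|f(x)|(1+|x|)^{1/2}\,dx$.

\begin{lem}\label{lem:wiener}
Let $A$ be a skew-adjoint convolution operator whose kernel satisfies $|a(x)|\le C(1+|x|)^{-Q-1}$. Then $(I+A)^{-1}=I+B$, where $B$ has a kernel $b$ with $\|b\|_*<\infty$.
\end{lem}

\begin{proof}
Let $u_t$ be the kernel of $e^{-tA}-I$, and let $n(t)=1+\|u_t\|_*$. The function $n$ is locally bounded, because $\|\cdot\|_*$ is submultiplicative. Since $e^{-tA}$ is unitary, $\|u_t\|_2\le Ct$. We have
\[
\|f*f\|_*\le2\|f\|_*\|f\|_1,\qquad\|f\|_1\le C\|f\|_2^\theta\|f\|_*^{1-\theta},\qquad\theta=\frac1{Q+1}.
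\]
The second inequality follows by optimizing $\|f\|_1\le CR^{Q/2}\|f\|_2+R^{-1/2}\|f\|_*$. From $u_{2t}=2u_t+u_t*u_t$ we get $n(2t)\le C(1+t)n(t)^{2-\theta}$. Iteration gives $\log n(t)\le Ct^{\log_2(2-\theta)}$ for $t\ge1$. The exponent is less than one, so $b=\int_0^\infty e^{-t}u_t\,dt$ converges in the norm $\|\cdot\|_*$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:kernel}}
Consider the differential operators
\[
\Phi=\hat\phi+d\hat h\beta,\qquad\Psi=\hat\pi+\pi_0\hat hd .
\]
Their constant terms are $\phi+d_0h\beta=\phi_0$ and $\pi+\pi_0hd_0=\pi_0$. Define
\[
\Theta=d\hat h(I-\beta\hat\pi)+\Phi P_c\Psi
\]
on $k$-forms with all their left-invariant derivatives in $L^2$. The form $\Theta\omega$ is always closed, because $d\Phi P_c=\hat\phi d_cP_c=0$. If $\omega$ is closed, then $\Psi\omega=\hat\pi\omega$ is fixed by $P_c$, by Lemma \ref{lem:Pc}. In that case \eqref{eq:rumin} gives $\Theta\omega=d\hat h\omega+\hat\phi\hat\pi\omega=\omega$.

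Let $\varphi$ be a Schwartz function and let $Y$ be left-invariant and homogeneous of order $j\geq0$. Then $YP_c\varphi$ is smooth, and the mean value theorem \cite[Theorem 1.33]{FS} gives
\[
YP_c\varphi(x)=YK(x)\int\varphi+O(|x|^{-Q-j-1}),\qquad|x|\to\infty .
\]
By (A), the kernel of $\Psi E$ is a Schwartz function with integral $\pi_0e^{-\Delta_0}=\pi_0$, where $\Delta_0=d_0d_0^*+d_0^*d_0$. Let $K_\infty$ be a smooth function equal to $\phi_0K\pi_0$ for $|x|\ge1$. It follows that the kernel of $\Theta E$ has the form
\begin{equation}\label{eq:asymp}
K_\infty(x)+O\big((1+|x|)^{-Q-1}\big).
\end{equation}
The same is true of $\phi_0P_c\pi_0E$, so $\Theta E$ is bounded on $L^2$. Consequently
\[
\Pi=P_k(I-E)+\Theta E
\]
is a bounded projection, in general not orthogonal, onto the closed $k$-forms in $L^2$.

We now use the device of N. Kerzman and E. M. Stein \cite{KS}. From $P_k\Pi=\Pi$ and $P_k\Pi^*=P_k$ we get $P_k(I+A)=\Pi$, where
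\[
A=\Pi-\Pi^*=\Theta E-(\Theta E)^* .
\]
Since $P_c$ is self-adjoint and $\pi_0=\phi_0^*$, we have $K_\infty(x^{-1})^*=K_\infty(x)$ for $|x|\ge1$. The main terms in the kernel of $A$ therefore cancel, and Lemma \ref{lem:wiener} applies. Hence
\[
P_kE=EP_k=E\Pi(I+B).
\]

In $E\Pi=P_kE(I-E)+E\Theta E$, the first term has a Schwartz kernel by (A). The second again has a kernel of the form \eqref{eq:asymp}, by the mean value theorem and because $e^{-\Delta_0}\phi_0=\phi_0$. Finally,
\[
\int|K_\infty(y^{-1}x)-K_\infty(x)|\,dx\le C\log(2+|y|),
\]
and the right side is integrable against $|b(y)|$. So the kernel of $P_kE$ differs from $K_\infty(I+\int b)$ by an integrable function. \qed

\subsection{Proof of Theorem \ref{th:pure}}
The statement about $P_k$ follows from Proposition \ref{prop:kernel} and (B).

Suppose that $H^{k-1}$ is pure as well. A nonzero constant $\cH^k$-valued function is $d_c$-closed. By the Poincar\'e lemma and \eqref{eq:rumin} it is $d_c$-exact. Thus $d_c\ne0$ in degree $k-1$, and $a=\ell_k-\ell_{k-1}$ is positive.

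Consider $G\times\R$ with the product metric, and give the new variable $t$ weight $a$. This is a graded group of homogeneous dimension $Q+a$. Its $k$th cohomology $H^k\oplus dt\wedge H^{k-1}$ is pure, so Proposition \ref{prop:kernel} applies to it. On this group, the part of $dd^*(dt\wedge\alpha)$ not containing $dt$ is $-\partial_td\alpha$, where $d$ now acts in $G$. The corresponding block of $P_kE$ is
\[
-\int_1^\infty de^{-s\Delta}\otimes\partial_te^{s\partial_t^2}\,ds .
\]
Its kernel $\kappa(x,t)$ is admissible on $G\times\R$. Integrating the two parts of $\kappa$ separately, we see that $\int_0^\infty\kappa(x,t)\,dt$ is admissible on $G$.

Let $g_s(t)=(4\pi s)^{-1/2}e^{-t^2/4s}$. Then $\int_0^n\kappa(\cdot,t)\,dt$ is the kernel of
\[
\int_1^\infty de^{-s\Delta}\big(g_s(0)-g_s(n)\big)\,ds .
\]
By the spectral theorem, these operators converge strongly on $L^2$, as $n\to\infty$, to $\frac1{2\sqrt\pi}\int_1^\infty de^{-s\Delta}s^{-1/2}\,ds$. The limit has an admissible kernel, so it is bounded on $L^p$. Since $R_k=\frac1{\sqrt\pi}\int_0^\infty de^{-s\Delta}s^{-1/2}\,ds$, we conclude by (B). \qed

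\section{Weighted inequalities for the modes on reduced groups}
\label{sec:mixed}
A form on $G/\Gamma$ has a Fourier expansion $\omega=\sum_\lambda\omega_\lambda$ along the central torus. Here $\lambda$ runs over a lattice in $\g_2^*$, and $Z\omega_\lambda=i\lambda(Z)\omega_\lambda$ for $Z\in\g_2$. The modes are orthogonal on every slice, and $P_k$ preserves them.

\begin{prop}\label{prop:uniform}
For each $w\in A_2(\R)$ we have $\|P_k\omega_\lambda\|_{L^{2,2}(w)}\le C\|\omega_\lambda\|_{L^{2,2}(w)}$, with $C$ depending on the $A_2$ constant of $w$ but not on $\lambda$.
\end{prop}

\begin{proof}
For $\lambda=0$, the form is a function on $\R^m$, and $P_k$ is the multiplier $P(\xi)$. Apply Plancherel's theorem in the last $m-1$ variables. For fixed $(\xi_2,\dots,\xi_m)\ne0$, the entries of $P(\xi)$ are rational functions of $\xi_1$, bounded by $1$ and of uniformly bounded degree. Their total variations are then uniformly bounded. So they are superpositions of constants and indicators of half-lines, with uniformly bounded total mass. The weighted inequality for the Hilbert transform gives the estimate.

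For $\lambda\ne0$, choose a unit vector $Z\in\g_2$ with $|\lambda(Z)|\ge c$. Pairing \eqref{eq:cartan} with $\omega_\lambda$ gives
\[
c\|\omega_\lambda\|_2\le\|d\omega_\lambda\|_2+\|d^*\omega_\lambda\|_2 .
\]
Thus $\Delta\ge c^2/2$ on all these modes. Take a Schwartz function $F$ with $F(u)=e^{-u}/u$ for $u\ge c^2/2$. On every nonzero mode,
\[
P_k=P_k(I-e^{-\Delta})+dd^*F(\Delta).
\]
By (A) and (B), the right side is a compactly supported singular integral plus an operator $T$ with a Schwartz kernel, and neither depends on $\lambda$. The singular integral is bounded on $L^{2,2}(w)$, because $w(\bar x_1)$ satisfies the $A_2$ condition uniformly on Riemannian balls of bounded radius. Right translations map slices to slices and preserve their measure. So, by Minkowski's inequality, $\|T\omega\|_{(t)}$ is at most a constant times the Hardy--Littlewood maximal function of $t\mapsto\|\omega\|_{(t)}$. Muckenhoupt's theorem finishes the proof.
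\end{proof}

Summing in $\lambda$ gives the case $p=2$ of Theorem \ref{th:mixed}, for all $w\in A_2$. Rubio de Francia's extrapolation theorem \cite[Theorem 3.1]{Duo} states that a weighted $L^2$ inequality between two nonnegative functions, valid for all $w\in A_2$, implies the $L^p(w)$ inequality for all $1<p<\infty$ and $w\in A_p$. As in \cite{CR}, we apply it to the pair $\|P_k\omega\|_{(t)}$, $\|\omega\|_{(t)}$, and Theorem \ref{th:mixed} follows.

Note that, by Theorem \ref{th:multiplier} and the mode $\lambda=0$, this same projection is unbounded on $L^p(G/\Gamma)$ for all $p\ne2$ in the cases of Theorem \ref{th:examples}.

\section{Proof of Theorems \ref{th:main} and \ref{th:examples}}
\label{sec:proof}
For an operator $T$ on $G$ with an integrable kernel, let $\bar T$ be the multiplier operator on $\R^m$ defined by its symbol. We use the following transference lemma.

\begin{lem}\label{lem:transfer}
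Let $T_1$ and $T_2$ have integrable kernels, and let $1<p<\infty$. If $\|T_1\psi\|_p\le C\|T_2\psi\|_p$ for all $\psi\in C_c^\infty(G)$, then $\|\bar T_1u\|_p\le C\|\bar T_2u\|_p$ for all $u\in L^p(\R^m)$.
\end{lem}

\begin{proof}
By density we may take $u\in C_c^\infty(\R^m)$. Use exponential coordinates $x=(\bar x,z)$, with $z\in[\g,\g]$. Fix a nonzero $\chi\in C_c^\infty([\g,\g])$, and regard it as a function on $G$. Let $\chi_n=c_n\,\chi\circ\delta_{1/n}$, normalized in $L^p(dz)$, and let $\psi_n(x)=u(\bar x)\chi_n(x)$.

Fix $y\in G$. For $\bar x$ in a compact set, the difference $\chi(\delta_{1/n}(xy^{-1}))-\chi(\delta_{1/n}x)$ is $O(1/n)$, and it vanishes unless $\delta_{1/n}x$ lies in a fixed compact set. Hence
\[
\|\psi_n(xy^{-1})-u(\bar x-\bar y)\chi_n(x)\|_{L^p(dx)}\longrightarrow0 .
\]
This norm is at most $2\|u\|_p$. Dominated convergence in $y$ gives $\|T_j\psi_n-(\bar T_ju)\chi_n\|_p\to0$, and so $\|T_j\psi_n\|_p\to\|\bar T_ju\|_p$ for $j=1,2$.
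\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
Suppose that $P_k$ is bounded on $L^p$. Let $\hat u\in C_c^\infty(\R^m\setminus\{0\})$. Choose $F\in C_c^\infty(0,\infty)$ equal to $1$ on the spectrum of $\Delta_\xi$ for all $\xi$ in the support of $\hat u$. By (A), the operators
\[
T_1=P_kF(\Delta)=dd^*\Delta^{-1}F(\Delta),\qquad T_2=F(\Delta)
\]
have Schwartz kernels. They satisfy the hypothesis of Lemma \ref{lem:transfer}, with $C$ equal to the norm of $P_k$. Hence $\|P(D)u\|_p\le C\|u\|_p$. Such functions $u$ are dense in $L^p$, so all the entries of $P(\xi)$ are in $M_p$.

If $R_k$ is bounded on $L^p$, the same argument shows that the entries of $R(\xi)=d_\xi\Delta_\xi^{-1/2}$ are in $M_p$. Then so are those of $P(\xi)=R(\xi)R(\xi)^*$. In both cases Theorem \ref{th:multiplier} forces $p=2$. \qed

\subsection{Proof of Theorem \ref{th:examples}}
Write $\omega_n=d_0z_n$. The elements of weight $k$ in $\Lambda^k$ form $\Lambda^k\g_1^*$. Therefore $r_k(\xi)$ is the dimension of
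\[
I(\xi)=\xi\wedge\Lambda^{k-1}\g_1^*+\sum_{n=1}^3\omega_n\wedge\Lambda^{k-2}\g_1^* .
\]
In each case we find a nondegenerate indefinite quadratic form $q$ such that $I(\xi)=\Lambda^k\g_1^*$ if and only if $q(\xi)\ne0$. Then $\Sigma_k$ contains the cone $\{\xi\ne0:q(\xi)=0\}$. Since $m\ge4$, the components of this cone are curved hypersurfaces.

(a) Write $\xi=(\alpha,\beta)$ and $\eta=(\alpha',\beta')$ in $\R^2\times\R^2$, according to the basis $x_1,x_2,y_1,y_2$. Let $\times$ denote the determinant of two plane vectors. As coordinates on $\Lambda^2\g_1^*$ modulo the $\omega_n$, take the coefficient of $x_1\wedge x_2$, that of $y_1\wedge y_2$, and the difference of those of $x_1\wedge y_2$ and $x_2\wedge y_1$. Then $\xi\wedge\eta$ has coordinates
\[
(\alpha\times\alpha',\ \beta\times\beta',\ \alpha\times\beta'+\beta\times\alpha').
\]
If $\alpha$ and $\beta$ are independent, this linear map of $\eta$ is onto $\R^3$. If they are both multiples of one vector $e$, it depends only on $e\times\alpha'$ and $e\times\beta'$, so it is not onto. Thus $q(\xi)=\alpha\times\beta$.

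(b) Identify $\g_1$ with its dual by the Euclidean inner product, and write $\xi=(\xi_+,\xi_-)$. We take
\[
q(\xi)=|\xi_+|^2-|\xi_-|^2=-\langle J_1J_2J_3\xi,\xi\rangle=\omega_1(J_2\xi,J_3\xi).
\]

Suppose that $q(\xi)=0$. There is an isometry $U$ of $\mathbb H^a$, commuting with the left multiplications, such that $U\xi_+=-\xi_-$. The graph of $U$ has dimension $4a=k$, and $\xi,\omega_1,\omega_2,\omega_3$ all restrict to zero on it. So does every element of $I(\xi)$, and hence $I(\xi)\ne\Lambda^k\g_1^*$.

Conversely, suppose that $I(\xi)\ne\Lambda^k\g_1^*$. Since $2k=\dim\g_1$, the wedge product is a nondegenerate pairing on $\Lambda^k\g_1^*$. So there is $\Xi\ne0$ in this space with $\xi\wedge\Xi=0$ and $\omega_n\wedge\Xi=0$ for $n=1,2,3$. Let $L_n$ be the multiplication by $\omega_n$. The Lefschetz relations state that $[L_n,L_n^*]=0$ in the middle degree, and that $[L_n^*,\xi\wedge{}]=\pm\iota_{J_n\xi}$. The first gives $L_n^*\Xi=0$, and then the second gives $\iota_{J_n\xi}\Xi=0$. Contracting $\omega_1\wedge\Xi=0$ with $J_2\xi$ and $J_3\xi$, we obtain $\omega_1(J_2\xi,J_3\xi)\,\Xi=0$. Hence $q(\xi)=0$. \qed

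\end{document}
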